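\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{exu}{Example}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{^{(N)}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\opP}{\mathsf{P}}
\newcommand{\opS}{\mathsf{S}}
\newcommand{\opU}{\mathbf{U}}
\newcommand{\opX}{\mathbf{X}}
\newcommand{\opF}{\mathbf{F}}
\renewcommand{\phi}{\varphi}

\title{Fluid Model Checking:\\ Optimal Rates and Unbounded Operators}
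\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fluid model checking verifies a CSL formula about a few agents in a population of size $N$ on a small time-inhomogeneous Markov chain. Bortolussi and Hillston proved that the verdict is eventually correct for robust time-bounded formulae and piecewise analytic rates. We prove that Lipschitz rates suffice, and we determine how large $N$ has to be. In a density dependent model, if the thresholds of the formula are at distance $\delta$ from those at which the fluid verdict changes, then the verdict is correct for $N\geq C\delta^{-2}\log(2/\delta)$. This order cannot be improved. For stable models we extend the convergence theorem to the whole of CSL, with arbitrarily nested unbounded until and steady state operators, and with the same rate if stability is exponential. We show that this extension fails when subformulae are evaluated in the states of the full population chain, and give a condition that restores it. Finally, we compute the fluid verdict with a number of operations polynomial in $1/\delta$ and in the size of the formula.

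\medskip
\noindent\textbf{Keywords:} Stochastic model checking; fluid approximation; Continuous Stochastic Logic; rate of convergence; unbounded until; time-inhomogeneous Markov chains
\end{abstract}

\section{Introduction}

Stochastic model checking of a population of $N$ interacting agents quickly becomes infeasible as $N$ grows. If the property of interest concerns only one agent, or a few, this difficulty can be avoided. For large $N$ the empirical distribution of the population follows a differential equation, and a tagged agent behaves like a small time-inhomogeneous continuous time Markov chain (CTMC) whose rates are read off the solution \cite{Kurtz,DN}. Fluid model checking, introduced by Bortolussi and Hillston \cite{BH}, evaluates a formula of Continuous Stochastic Logic (CSL) on this small chain.

Their main theorem \cite[Theorem 6.3]{BH} says that the verdict so obtained is the true one for all $N\geq N_0$. It is proved for time-bounded formulae and piecewise analytic rates. It also needs a robustness condition, which requires the probability functions of subformulae to cross their thresholds transversally and at distinct times. It gives no information on $N_0$. Error bounds, unbounded until and the steady state operator are listed in \cite{BH} as open problems. To our knowledge they have remained open for nested formulae.

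We address these questions through the \emph{margin} of a formula, the signed distance from its vector of thresholds to the set where the verdict changes. Our results are of four kinds.
\begin{itemize}
\item \emph{Convergence.} For Lipschitz density dependent rates, the margin of a time-bounded formula at population size $N$ is within $O(\sqrt{\log N/N})$ of its fluid margin (Theorem \ref{th:bounded}). No analyticity or transversality is needed.
\item \emph{Optimality.} The rate $\sqrt{\log N/N}$ is attained, logarithm included, by formulae of depth three (Theorem \ref{th:optimal}).
\item \emph{The whole logic.} For stable models, the theorem of \cite{BH} holds for every CSL formula, uniformly in the time bounds (Theorem \ref{th:full}). For the second finite semantics of \cite{BH}, that of the full chain, the corresponding statement is false (Proposition \ref{prop:failure}). It holds when each unbounded until is resolved at equilibrium (Theorem \ref{th:joint}).
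\item \emph{Decidability.} Margins can be approximated at polynomial cost, so every verdict with non-zero margin can be computed (Theorem \ref{th:algorithm}).
\end{itemize}
The proofs never locate the instants at which a subformula changes truth value. Path probabilities of nested formulae can jump at such instants, whereas margins are Lipschitz continuous. For unbounded operators, the main tool is a perturbation bound for reachability probabilities whose constant does not depend on the time-varying sets involved.

Section \ref{sec:related} discusses earlier work, and Section \ref{sec:prelim} fixes the models and the logic. Margins are defined in Section \ref{sec:margin}. Section \ref{sec:bounded} treats time-bounded formulae, Section \ref{sec:full} the whole logic, and Section \ref{sec:algorithm} the algorithm. Section \ref{sec:conclusions} lists open questions. Proofs are in Appendix \ref{app:proofs}.

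\section{Related work}
\label{sec:related}

The method of \cite{BH} has been extended to rewards, including steady state rewards \cite{BHrew}, to timed automata \cite{BL}, and to the logic CSL-TA \cite{BLN}. Nested operators are handled in \cite{BHrew,BLN} as in \cite{BH}, with time bounds and piecewise analytic rates. Kolesnichenko \emph{et al.}\ \cite{KBRH} define a logic on the limit model, and Latella \emph{et al.}\ \cite{LLM} prove asymptotic correctness for bounded PCTL in discrete time.

The idea of transferring a formula between nearby systems by shifting its thresholds is due to work on approximate bisimulation \cite{DLT,DAK,BMZ}. Our strengthened formulae are the CSL version of those of Bartoletti, Murgia and Zunino \cite{BMZ}. Lemma \ref{lem:transfer} is an analogue of their soundness theorem, which concerns bounded until in discrete time. Spork \emph{et al.}\ \cite{Spork} bound timed reachability probabilities of approximately bisimilar CTMCs. Real-valued robustness is also familiar for signals \cite{FP}.

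On the probabilistic side, the concentration estimate and the coupling that we use over a finite horizon are standard \cite{DN}. Convergence of stationary laws under global attraction is treated in \cite{BLB}. Gast \cite{Gast} shows that expectations converge at rate $1/N$ for smooth drifts. Theorem \ref{th:optimal} shows that nested formulae on the full chain do not inherit this rate. Perturbation bounds that are uniform in time are known for the marginal laws of ergodic chains \cite{Mit,ZKS}. We need such a bound for events that depend on the entire path.

\section{Preliminaries}
\label{sec:prelim}

We recall the models of \cite{BH}, their fluid limit, and the three ways in which a formula can be interpreted.

\subsection{Population models}

There are $N$ agents, each with finitely many local states, where $N\geq2$ ranges over an infinite set of integers. The vector $X\N(t)$ of the fractions of agents in each local state takes values in a compact subset $E$ of the simplex, the same for all $N$. There are finitely many transitions $\tau$. Transition $\tau$ fires at rate $r\N_\tau(x)$ and adds $v_\tau/N$ to $X\N$. The agents that it moves are chosen uniformly among those in the required local states.

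We tag $k$ agents and write $Z\N(t)\in\calS$ for their joint state, with $n=|\calS|$. The pair $Y\N=(Z\N,X\N)$ is a CTMC. Let $q\N_{ss'}(x)$ be the total rate at which $Z\N$ moves to $s'\neq s$ when $Y\N=(s,x)$. The initial population is deterministic. The initial state of the tagged agents is either fixed or obtained by tagging at random, so each possible value has probability at least $N^{-k}$.

\begin{assumption}
\label{ass:lip}
There are non-negative Lipschitz functions $f_\tau$ and $q_{ss'}$ on $E$, and numbers $\eta_N\to0$, such that in every state $(s,x)$ of $Y\N$
\[
|r\N_\tau(x)/N-f_\tau(x)|\leq\eta_N,\qquad |q\N_{ss'}(x)-q_{ss'}(x)|\leq\eta_N .
\]
The flow $\Phi_t$ of $\dot x=F(x)=\sum_\tau v_\tau f_\tau(x)$ maps $E$ into itself for $t\geq0$.
\end{assumption}

This is the setting of \cite[Section 3]{BH}, where the condition on $q_{ss'}$ comes from single-agent compatibility. It is in force throughout. For mass action kinetics $\eta_N=O(1/N)$. We let $L$ be a Lipschitz constant for all $q_{ss'}$, and $\Lambda$ a bound for all $q_{ss'}$ and $q\N_{ss'}$. We put
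\[
\ell_N=\sqrt{\frac{\log N}{N}},\qquad \eps_N=\ell_N+\eta_N,\qquad
\Delta_T(x,x')=\sup_{0\leq t\leq T}|\Phi_tx-\Phi_tx'|\quad(T\leq\infty).
\]
Let $Q(x)$ be the generator with off-diagonal entries $q_{ss'}(x)$. The \emph{fluid agent} started at $(s,x)$ is the chain $z(t)$ with $z(0)=s$ and generator $Q(\Phi_tx)$.

\begin{exu}
Half of the agents are servers, which switch independently between \emph{up} and \emph{down} at rate $1$. The other half are clients. A waiting client (state $w$) is served at rate $v=2x_{up}$, the fraction of servers that are up. It then thinks, and returns to $w$ at rate $1$. We tag one client, and let $E$ be the set on which each class has mass $1/2$. All rates are polynomial, $\eta_N=0$, and in the limit $v(t)=\frac12+(v(0)-\frac12)e^{-2t}$.
\end{exu}

\subsection{Continuous Stochastic Logic}

The formulae of CSL \cite{BHHK} are
\[
\phi::=\mathit{true}\mid a\mid\neg\phi\mid\phi\wedge\phi\mid
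\opP_{\rhd p}(\opX^I\phi)\mid\opP_{\rhd p}(\phi\,\opU^I\phi)\mid\opS_{\rhd p}(\phi).
\]
Here $a$ is a label of states of $\calS$, $\rhd\in\{>,\geq\}$, $p\in\bbR$, and $I$ is $[T_a,T_b]$ or $[T_a,\infty)$. Upper bounds on probabilities are expressed by negation, and $\opF^I\phi$ stands for $\mathit{true}\,\opU^I\phi$. The \emph{depth} of a formula is the maximal number of nested operators $\opP$ and $\opS$. A formula is \emph{time-bounded} if it contains no $\opS$ and all its intervals are bounded. Its \emph{horizon} is then the largest sum of upper time bounds along a chain of nested operators.

A semantics consists of a set of \emph{positions}, each of which includes a state of $\calS$, and of a law $\bbP_y$ for a process $y(t)$ started at each position $y$. A path satisfies $\phi_1\opU^I\phi_2$ if $y(t)\models\phi_2$ for some $t\in I$ and $y(u)\models\phi_1$ for all $u<t$. It satisfies $\opX^I\phi$ if the first jump of the tagged agents occurs at a time $t\in I$ and $y(t)\models\phi$. Finally,\footnote{These events are measurable, by induction. For any $B\subseteq\bbR$ the map $u\mapsto\inf(B\cap[u,\infty))$ is monotone, so a condition such as $B\cap[u,v)\neq\emptyset$ is Borel in the jump times $u,v$.}
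\[
y\models\opP_{\rhd p}(\psi)\iff\bbP_y(\psi)\rhd p,\qquad
y\models\opS_{\rhd p}(\phi)\iff\liminf_{t\to\infty}\bbP_y(y(t)\models\phi)\rhd p .
\]
We use the three semantics of \cite{BH}.
\begin{itemize}
\item \emph{Fluid.} Positions are pairs $(s,x)\in\calS\times E$, and $y(t)=(z(t),\Phi_tx)$.
\item \emph{Projected.} Positions are pairs $(s,t_0)$, and $y(t)=(Z\N(t_0+t),t_0+t)$ conditionally on $Z\N(t_0)=s$. Write $\pi_s(t)=\bbP(Z\N(t)=s)$. Positions with $\pi_s(t_0)=0$ are almost surely never visited, and we do not evaluate formulae there. This is the semantics of the main theorem of \cite{BH}.
\item \emph{Joint.} Positions are the states of $Y\N$, and $y(t)=Y\N(t)$. This is the usual semantics on the full chain \cite[Section 6.3]{BH}.
\end{itemize}

\section{The Margin of a Formula}
\label{sec:margin}

For $\delta\in\bbR$, let $\phi[\delta]$ be obtained from $\phi$ by adding $\delta$ to each threshold that lies under an even number of negations, and subtracting $\delta$ from the others. We define $\psi[\delta]$ for path formulae in the same way. In each semantics, $\phi[\delta]$ implies $\phi[\delta']$ when $\delta'\leq\delta$. Write $[u]_\gamma=\max\{-\gamma,\min\{u,\gamma\}\}$.

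\begin{definition}
The \emph{margin} of $\phi$ at a position $y$ is $\big[\sup\{\delta:y\models\phi[\delta]\}\big]_1$. We denote it by $\rho_\phi$, $\rho^Z_\phi$ and $\rho^Y_\phi$ in the fluid, projected and joint semantics respectively.
\end{definition}

A formula is true where its margin is positive and false where it is negative. Negation changes the sign of the margin, and conjunction takes the minimum. If $\psi$ contains no further operator and $p\in[0,1]$, the margin of $\opP_{\geq p}(\psi)$ is $\bbP_y(\psi)-p$.

\begin{proposition}
\label{prop:margin}
Fix a fluid position $y$, and regard $\phi=\phi(\vp)$ as a function of its $m$ thresholds. Let $\Gamma$ be the boundary in $\bbR^m$ of $\{\vp:y\models\phi(\vp)\}$.
\begin{enumerate}
\item $|\rho_{\phi(\vp)}(y)|=\min\{1,\mathrm{dist}_\infty(\vp,\Gamma)\}$.
\item For $\eps<1$, the set $\{\vp\in[0,1]^m:|\rho_{\phi(\vp)}(y)|\leq\eps\}$ has measure at most $2m\eps$.
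\end{enumerate}
\end{proposition}

Thus the margin is non-zero exactly when the verdict is locally constant in $\vp$. This is the first of the three conditions that define a robust formula in \cite[Definition 6.1]{BH}.\footnote{On the faces of $[0,1]^m$, neighbourhoods must be taken in $\bbR^m$, which is how the condition is used in the proofs of \cite{BH}. A probability that vanishes in the limit can be positive for every $N$.} We shall not need the other two. Their role is taken by the following lemma.

\begin{lemma}
\label{lem:cont}
If $\phi$ is time-bounded with horizon at most $H$, then
\[
|\rho_\phi(s,x)-\rho_\phi(s,x')|\leq2n^2LH\,\Delta_H(x,x').
\]
\end{lemma}

\section{Time-Bounded Formulae}
\label{sec:bounded}

\subsection{Convergence}

\begin{theorem}
\label{th:bounded}
For all $d$ and $H$ there is a constant $C$ with the following property. Let $\phi$ be time-bounded, of depth at most $d$ and horizon at most $H$. For every $N$, every initial state $(s,x)$ of $Y\N$ and every $x'\in E$,
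\[
|\rho^Z_\phi(s,0)-\rho_\phi(s,x')|\leq C(\eps_N+|x-x'|),\qquad
|\rho^Y_\phi(s,x)-\rho_\phi(s,x')|\leq C(\eps_N+|x-x'|).
\]
\end{theorem}

\begin{corollary}
\label{cor:bounded}
Let $X\N(0)\to x_0$, let $\phi$ be time-bounded, and put $\delta=|\rho_\phi(s,x_0)|$. The following hold in both finite semantics.
\begin{enumerate}
\item If $\delta>0$, the verdict equals the fluid verdict for all large $N$.
\item Suppose that $\eta_N+|X\N(0)-x_0|=O(\ell_N)$. Then the verdicts agree for $N\geq C\delta^{-2}\log(2/\delta)$. The thresholds in $[0,1]^m$ at which they differ form a set of measure $O(\ell_N)$.
\end{enumerate}
\end{corollary}

The first statement contains the convergence theorems of \cite{BH}, without their analyticity, transversality and compatibility hypotheses.

\subsection{Optimality}

One might expect the logarithm to be a by-product of the proof, since the population fluctuates at scale $N^{-1/2}$. It is not. A deviation of a small multiple of $\ell_N$ has probability much larger than $\ell_N$, and a nested formula can detect it.

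\begin{theorem}
\label{th:optimal}
There is $c_0>0$ such that the following hold for all large $N$ divisible by $4$. In both statements the fluid agent starts from the exact initial population.
\begin{enumerate}
\item In the running example, a fixed time-bounded formula of depth three has different joint and fluid verdicts on a set of thresholds in $[0,1]^3$ of measure at least $c_0\ell_N$. For some of these thresholds the fluid margin is at least $c_0\ell_N$.
\item There are a fixed model, with $\eta_N=0$ and piecewise linear $q_{ss'}$, and a fixed time-bounded formula of depth three, with this property. For some thresholds and initial population, depending on $N$, the fluid margin is at least $c_0\ell_N$ and the formula is false in the projected semantics.
\end{enumerate}
Both models are exponentially stable in the sense of Assumption \ref{ass:stable} below.
\end{theorem}

So in both semantics, verdicts with margin $\delta$ can still be wrong at population sizes of order $\delta^{-2}\log(1/\delta)$.

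\section{Unbounded Until and Steady State}
\label{sec:full}

Beyond a finite horizon some stability is needed. We assume the following.

\begin{assumption}
\label{ass:stable}
\leavevmode
\begin{enumerate}
\item The diameter $D(t)$ of $\Phi_t(E)$ tends to $0$. That is, there is a globally asymptotically stable equilibrium $x^*$ in $E$.
\item There is a non-empty set $\calS_0\subseteq\calS$, each state of which is reachable from every state of $\calS$ under $Q(x^*)$. The rates $q_{ss'}$ and $q\N_{ss'}$ vanish identically for $s\in\calS_0$ and $s'\notin\calS_0$.
\end{enumerate}
The model is \emph{exponentially stable} if, in addition, $|\Phi_tx-\Phi_tx'|\leq K_0e^{-\lambda t}|x-x'|$ on $E$ for some $K_0,\lambda>0$.
\end{assumption}

The second condition holds with $\calS_0=\calS$ when $Q(x^*)$ is irreducible. It also allows an absorbing state. The running example is exponentially stable.

\subsection{Convergence for the whole logic}

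\begin{lemma}
\label{lem:continf}
Under Assumption \ref{ass:stable} there is $K$, depending only on the model, such that $|\rho_\phi(s,x)-\rho_\phi(s,x')|\leq K\Delta_\infty(x,x')$ for every CSL formula $\phi$. Moreover, $\Delta_\infty(x,x')\to0$ uniformly as $|x-x'|\to0$.
\end{lemma}

\begin{theorem}
\label{th:full}
Under Assumption \ref{ass:stable}, for every $d$ there is a sequence $\vartheta_N\to0$ such that
\[
|\rho^Z_\phi(s,0)-\rho_\phi(s,x)|\leq\vartheta_N
\]
for every CSL formula $\phi$ of depth at most $d$ and every initial state $(s,x)$ of $Y\N$. If the model is exponentially stable, one can take $\vartheta_N=O(\eps_N)$.
\end{theorem}

The bound depends neither on the size of the formula nor on its time bounds. In particular, subformulae may change truth value infinitely often, a situation singled out as an obstacle in \cite[Remark 6.3]{BH}. By Theorem \ref{th:optimal}, the rate cannot be improved.

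\begin{corollary}
\label{cor:full}
Under Assumption \ref{ass:stable}, the first statement of Corollary \ref{cor:bounded} holds in the projected semantics for every CSL formula. For exponentially stable models, so does the second.
\end{corollary}

\begin{remark}
Neither part of Assumption \ref{ass:stable} can simply be dropped. Start the running example with $v=1/2$ and a waiting client.

First, let both server transitions fire at rate $Nx_{up}x_{down}$. The fluid fraction $v$ stays at $1/2$, while the true one is absorbed at $0$ or at $1$ with equal probability. The long-run probability of $w$ is $2/3$ in the limit and $3/4$ for every $N$.

Next, keep the original servers and change the service rate to $(v-1/2)^+$. Now $\{w\}$ is closed under $Q(x^*)$ but not in the finite model. The probability of $\opF^{[0,\infty)}\neg w$ is $0$ in the limit and $1$ for every $N$.
\end{remark}

\subsection{Comparison with the joint semantics}

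For time-bounded formulae the two finite semantics are asymptotically equivalent. For unbounded ones they are not, because the full chain eventually visits populations far from equilibrium. The next statement applies to the running example.

\begin{proposition}
\label{prop:failure}
Let Assumption \ref{ass:stable} hold, and label each state of $\calS$ by its name. Suppose that each $Y\N$ is irreducible, that every point of $\calS\times E$ is a limit of states of $Y\N$, and that $Q$ is not constant on $E$. Then there are a formula of depth two, a state $s$ and a non-empty open set of thresholds for which the formula is false at $(s,x^*)$ in the fluid semantics, but true in every state of $Y\N$ for all large $N$.
\end{proposition}

The discrepancy disappears if each until is settled long before such an excursion occurs. For $\gamma\in(0,1]$, call $\phi_1\opU^{[T_a,\infty)}\phi_2$ \emph{$\gamma$-resolved} if
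\[
\rho_{\neg\phi_1\vee\phi_2}(s^*,x^*)\geq\gamma\quad\text{for some }s^*\in\calS_0 .
\]
This condition involves only the fluid model at equilibrium.

\begin{theorem}
\label{th:joint}
Under Assumption \ref{ass:stable}, for every $d$ there is a sequence $\vartheta_N\to0$ with the following property. Let $\phi$ have depth at most $d$, finite time bounds at most $N/2$, and all its unbounded untils $\gamma$-resolved. Then in every state $(s,x)$ of $Y\N$,
\[
\big|[\rho^Y_\phi(s,x)]_\gamma-[\rho_\phi(s,x)]_\gamma\big|\leq\vartheta_N .
\]
In particular, the verdicts agree if $\min\{\gamma,|\rho_\phi(s,x)|\}>\vartheta_N$. If the model is exponentially stable, one can take $\vartheta_N=O(\eps_N)$.
\end{theorem}

Steady state and next operators may be nested freely in this theorem.

\section{CSL Model Checking}
\label{sec:algorithm}

The algorithm of \cite{BH} isolates the zeros of probability functions, and its complexity bound is exponential in the depth. Since margins are Lipschitz, we can instead tabulate them on a time grid, from the innermost subformulae outwards.

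\begin{theorem}
\label{th:algorithm}
Suppose that $f_\tau$, $q_{ss'}$ and $x$ are computable, with known bounds and Lipschitz constants, and that thresholds and finite time bounds are rational.
\begin{enumerate}
\item If $\phi$ is time-bounded, $\rho_\phi(s,x)$ can be computed within $\eps$. The number of arithmetic operations and evaluations of $Q(\Phi_tx)$ is polynomial in $|\phi|$, $n$, $\Lambda$, $L\|F\|_\infty$, the horizon and $1/\eps$.
\item Fix a model that satisfies Assumption \ref{ass:stable} and for which $D(t)$ has a computable upper bound tending to $0$. Then the margin of every CSL formula is computable. If the model is exponentially stable, the number of operations is polynomial in $|\phi|$, the largest finite time bound and $1/\eps$.
\end{enumerate}
\end{theorem}

Halving $\eps$ until the sign of the margin is known decides every formula with non-zero margin. By Proposition \ref{prop:margin}, this covers an open set of thresholds of full measure.

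\begin{remark}
It is conjectured in \cite[Remark 6.2]{BH} that exact model checking of time-inhomogeneous chains is undecidable. For computable analytic rates this follows from a routine construction. Let
\[
g(t)=\sum_j2^{-j-T(j)}\,\frac{\sin\pi(t-j)}{\pi(t-j)},
\]
summed over the Turing machines $j\geq1$ that halt, with $T(j)$ the halting time. Then $g$ is entire and computable, and $|g|\leq1$, $|g'|\leq\pi/2$ on $\bbR$. Let a chain leave state $0$ for good at the positive rate $\log2-g'/(10+g)$. It is still in $0$ at time $j$ with probability $2^{-j}(1+g(j)/10)$, which exceeds $2^{-j}$ exactly when machine $j$ halts. This says nothing about rates given in closed form.
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

Fluid model checking is asymptotically correct for Lipschitz models and time-bounded formulae whenever the fluid verdict is locally constant in the thresholds. For density dependent rates, its worst-case error in the thresholds has exact order $\sqrt{\log N/N}$. For stable models, convergence extends to all of CSL in the projected semantics, and to resolved formulae in the joint semantics.

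Several questions remain. For an unresolved until, we expect the joint verdict to be governed by large deviations, but we have not identified its limit. Our lower bound for the projected semantics uses rates that are not differentiable, so smooth rates may allow faster convergence there. Finally, we do not know whether formulae with zero margin are decidable for polynomial rates.

\appendix
\section{Proofs}
\label{app:proofs}

We drop the superscript $(N)$ from processes. Under Assumption \ref{ass:stable}, $\vartheta_N$ denotes a sequence that tends to $0$ and is $O(\eps_N)$ for exponentially stable models. It may change at each occurrence, and depends only on the model, the depth, and the exponent $\kappa$ used below. Margins lie in $[-1,1]$, so it suffices to prove bounds for large $N$.

\subsection{Margins}

\begin{proof}[Proof of Proposition \ref{prop:margin}]
There is $\sigma\in\{-1,1\}^m$ with $\phi(\vp)[\delta]=\phi(\vp+\delta\sigma)$. By induction on $\phi$, truth is preserved when any $p_i$ moves in the direction $-\sigma_i$. Hence $\phi$ is true on the closed max-norm ball of radius $\delta$ about $\vp$ exactly when it is true at $\vp+\delta\sigma$. It is false on this ball exactly when it is false at $\vp-\delta\sigma$. This proves the first claim.

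Along a line $\vp+u\sigma$, the supremum that defines the margin is either infinite or decreases at unit speed in $u$. So $|\rho|\leq\eps$ on an interval of $u$ of length at most $2\eps$. These lines enter the cube through $m$ faces of unit area, and Fubini's theorem gives the second claim.
\end{proof}

We compare margins through the following consequence of their definition. Let $\gamma\in(0,1]$ and $\eps>0$. Let $\rho,\rho'$ be the margins of $\phi$ at $y$ and of $\phi'$ at $y'$, in any two semantics. Consider the property
\begin{equation}
\label{eq:imp}
y\models\phi[\delta+\eps]\ \Longrightarrow\ y'\models\phi'[\delta]\qquad
\text{whenever }-\gamma<\delta<\delta+\eps<\gamma .
\end{equation}
Then \eqref{eq:imp} implies $[\rho]_\gamma\leq[\rho']_\gamma+\eps$, and it is implied by $[\rho]_\gamma<[\rho']_\gamma+\eps$.

Let $A(t),B(t)\subseteq\calS$ be Borel in $t$. Their \emph{reach-avoid event} is the set of paths $\omega$ in $\calS$ that have a \emph{witness}: a time $t$ with $\omega(t)\in B(t)$ and $\omega(u)\in A(u)$ for all $u<t$. Along a fixed fluid trajectory, an until formula is such an event, with $B(t)=\emptyset$ for $t\notin I$. So is a next formula for paths that start in $s$: take $A(t)=\{s\}$ and remove $s$ from $B(t)$.

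\begin{lemma}
\label{lem:transfer}
Let $\phi=\opP_{\rhd p}(\psi)$ have interval $I$, and put $b=\sup I$. Let $y$ be a position of any semantics, $Z(t)$ the component of $y(t)$ in $\calS$, and $z$ the fluid agent started at $(s,x)$, where $s=Z(0)$. Write $\rho'$ for margins in the semantics of $y$. Suppose that:
\begin{itemize}
\item[(a)] outside an event of probability $\beta$, for all $t\leq b$ and each immediate state subformula $\phi_i$,
\[
\big|[\rho'_{\phi_i}(y(t))]_\gamma-[\rho_{\phi_i}(Z(t),\Phi_tx)]_\gamma\big|\leq e;
\]
\item[(b)] $|\bbP(Z\in R)-\bbP(z\in R)|\leq\beta'$ for every reach-avoid event $R$ with $B(t)=\emptyset$ for $t>b$.
\end{itemize}
Then $|[\rho'_\phi(y)]_\gamma-[\rho_\phi(s,x)]_\gamma|\leq\max\{e,\beta+\beta'\}$. The same holds for $\phi=\opS_{\rhd p}(\phi_1)$, with $b=\infty$ and with (a) required only for each fixed $t$.
\end{lemma}

\begin{proof}
Take $\eps>\max\{e,\beta+\beta'\}$ and $\delta$ as in \eqref{eq:imp}. Outside the exceptional event, $y(t)\models\phi_i[\delta+\eps]$ implies $(Z(t),\Phi_tx)\models\phi_i[\delta]$. So if the path satisfies $\psi[\delta+\eps]$, then $Z$ lies in the reach-avoid event that defines $\psi[\delta]$ along $\Phi_tx$. Therefore
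\[
\bbP_y(\psi[\delta+\eps])\leq\bbP_{(s,x)}(\psi[\delta])+\beta+\beta' ,
\]
and $y\models\phi[\delta+\eps]$ implies $(s,x)\models\phi[\delta]$. The opposite direction is symmetric. For $\opS$, apply the inequality to $\psi=\opF^{[t,t]}\phi_1$, which involves only time $t$, and take lower limits.
\end{proof}

Atomic formulae have the same margin in all semantics, and boolean connectives do not increase the error. In the inductions below we therefore treat only the operators $\opP$ and $\opS$. Unless stated otherwise, $\gamma=1$.

\subsection{Coupling}

Let $\Pi$ be a Poisson process of unit intensity, with points $(t,s,s',\zeta)$, where $t>0$, $s\neq s'$ and $\zeta\in[0,\Lambda]$. A process $Z$ with predictable jump rates is \emph{driven by $\Pi$} if it jumps from $s$ to $s'$ exactly at the points with $Z(t-)=s$ and $\zeta$ at most the current rate. Fluid agents can be built in this way. So can the tagged agents of $Y\N$, with independent randomness for the rest of the population. In the resulting filtration $(\mathcal F_t)$, the points after time $t$ are independent of $\mathcal F_t$.

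\paragraph{Resets.}
Let Assumption \ref{ass:stable} hold. There are an integer $T_0$ and $q_0>0$ such that $q_{ss'}(\Phi_tx)\geq q_0$ whenever $t\geq T_0$, $x\in E$ and $q_{ss'}(x^*)>0$. For $s^*\in\calS_0$, choose a spanning tree of such edges directed towards $s^*$, and order its edges by decreasing distance from $s^*$.

A unit interval after $T_0$ is a \emph{reset to $s^*$} if it contains exactly $n-1$ points of $\Pi$, one for each tree edge, in this order, and all with $\zeta\leq q_0$. This has probability
\[
c=e^{-n(n-1)\Lambda}q_0^{\,n-1}/(n-1)!>0 .
\]
At the end of a reset, a fluid agent is in $s^*$ whatever its earlier state.

\medskip
Let $Z$ and the fluid agent $z$ started at $(Z(0),x)$ be driven by the same $\Pi$, with $Z(0)$ fixed. Say that $Z$ is \emph{$\eps$-close} on an interval if, at each time $t$ in it, its rates out of $Z(t-)$ differ from those of $Q(\Phi_tx)$ by at most $\eps$. We call $(j,j+1]$ \emph{window $j$}.

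\begin{lemma}
\label{lem:coupling}
\leavevmode
\begin{enumerate}
\item The probability that $Z$ and $z$ differ somewhere on $[0,T]$ is at most $2n^2T\eps$ plus the probability that $Z$ is not $\eps$-close on $(0,T]$.
\item Let Assumption \ref{ass:stable} hold. Suppose that $Z$ cannot leave $\calS_0$, and that on each window it fails to be $\eps$-close with probability at most $\eps^2$. Then $|\bbP(Z\in R)-\bbP(z\in R)|\leq C\eps$ for every reach-avoid event $R$, where $C$ depends only on $n$, $c$ and $T_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a point of $\Pi$ \emph{marginal} if $|\zeta-q_{ss'}(\Phi_tx)|\leq\eps$. Marginal points occur at rate at most $2n^2\eps$. While $Z$ is $\eps$-close and no marginal point occurs, $Z$ reacts to $\Pi$ exactly as a fluid agent would. This proves the first claim.

For the second, call a window \emph{faulty} if it contains a marginal point or $Z$ is not $\eps$-close on it. For $U\in\mathcal F_j$,
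\begin{equation}
\label{eq:fault}
\bbP(U,\ j\text{ faulty})\leq2n^2\eps\,\bbP(U)+\min\{\bbP(U),\eps^2\}\leq(2n^2+1)\,\eps\sqrt{\bbP(U)} .
\end{equation}

\emph{Entering $\calS_0$.} Fix $s^\circ\in\calS_0$, and let $\nu\geq T_0$ be the first window that is a reset to $s^\circ$. The event $\{\nu\geq j\}$ belongs to $\mathcal F_j$ and has probability at most $(1-c)^{(j-T_0)^+}$. Summing \eqref{eq:fault} over $j$, some window $j\leq\nu$ is faulty with probability $O(\eps)$. Otherwise $Z=z$ on $[0,\nu+1]$, and both stay in $\calS_0$ afterwards. Call this event $G$.

\emph{The windows that matter.} Call $(s,t)$ \emph{decisive} if $s\in\calS_0$ and either $s\in B(t)$ or $s\notin A(t)$. If a path passes through a decisive pair at time $t$ and has a later witness, then $t$ is itself a witness. So its membership in $R$ is determined by time $t$.

Let $j_1<j_2<\cdots$ be the windows with index greater than $T_0$ that contain the time of a decisive pair. The list may be finite. Choose a decisive pair $(s_m,t_m)$ in window $j_m$, and let $\mu\leq\infty$ be the first $m$ with $z(t_m)=s_m$. The intervals $(t_m-1,t_m]$ with $m$ even are disjoint, and each is a reset to $s_m$ with probability $c$. Hence
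\begin{equation}
\label{eq:mu}
\bbP(\mu>r)\leq(1-c)^{\lfloor r/2\rfloor}\qquad(r\geq0).
\end{equation}
In all other windows of index greater than $T_0$, every state of $\calS_0$ lies in $A(t)\setminus B(t)$. Thus, on $G$, if exactly one of $Z$ and $z$ belongs to $R$, they must differ somewhere in a window $j_m$ with $m\leq\mu$.

\emph{Summation.} Suppose that they differ in such a window. Let $j=j_m-l$ be the last faulty window with index at most $j_m$; there must be one. Three events then occur.
\begin{itemize}
\item $\mu>(m-1-l)^+$. This event belongs to $\mathcal F_j$, because $j_{m'}\leq j-1$ for $m'\leq m-1-l$.
\item Window $j$ is faulty.
\item No window strictly between $j$ and $j_m$, of index at least $T_0$, is a reset to $s^\circ$. Such a window would merge $Z$ and $z$, and they would stay together throughout window $j_m$.
\end{itemize}
The third event is independent of $\mathcal F_{j+1}$ and has probability at most $(1-c)^{(l-1-T_0)^+}$. By \eqref{eq:fault} and \eqref{eq:mu}, the total probability is at most
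\[
(2n^2+1)\,\eps\sum_{l\geq0}(1-c)^{(l-1-T_0)^+}\sum_{m\geq1}(1-c)^{\frac12\lfloor(m-1-l)^+/2\rfloor}.
\]
The inner sum is $O(l+1)$, so this is $O(\eps)$.
\end{proof}

\begin{proof}[Proof of Lemmas \ref{lem:cont} and \ref{lem:continf}]
Use induction and Lemma \ref{lem:transfer}, with $y=(s,x')$ a fluid position and $\beta=0$. For a time-bounded operator with upper bound $b$, the subformulae have horizon at most $H-b$, and $\Delta_{H-b}(\Phi_tx,\Phi_tx')\leq\Delta_H(x,x')$ for $t\leq b$. So (a) holds with $e=2n^2LH\Delta_H(x,x')$. The agent is $L\Delta_H(x,x')$-close on $(0,b]$, so Lemma \ref{lem:coupling}(1) gives (b) with the same bound.

Under Assumption \ref{ass:stable}, argue in the same way with $\Delta_\infty$ and Lemma \ref{lem:coupling}(2). Errors combine by a maximum, so $K=CL$ works at every depth. Finally, $\Delta_\infty\leq\max\{\Delta_T,D(T)\}$ for every $T$, and $\Delta_T(x,x')\leq e^{O(T)}|x-x'|$ by Gronwall's inequality.
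\end{proof}

\subsection{Convergence}

\begin{lemma}
\label{lem:conc}
Let $\kappa>0$. The following hold uniformly in the initial state, with $x=X(0)$.
\begin{enumerate}
\item For each $T$ there is $C_T$ such that $\bbP(\sup_{t\leq T}|X(t)-\Phi_tx|>C_T\eps_N)\leq N^{-\kappa}$.
\item Under Assumption \ref{ass:stable}, $\bbP(\sup_{u\leq t\leq u+1}\Delta_\infty(X(t),\Phi_tx)>\vartheta_N)\leq N^{-\kappa}$ for all $u\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $X(t)=x+\int_0^tF(X(u))\,du+O(t\eta_N)+M(t)$, where the martingale $M$ has jumps of size $O(1/N)$ at total rate $O(N)$. For $|\theta|\leq N$ and a suitable $C_1$, the process $\exp(\theta M_i(t)-C_1t\theta^2/N)$ is a supermartingale. With $\theta=\pm\sqrt{N\log N}$, the maximal inequality gives
\[
\bbP\Big(\sup_{t\leq T}|M_i(t)|>C_2\ell_N\Big)\leq2N^{C_1T-C_2}.
\]
Take $C_2$ large and apply Gronwall's inequality. This proves the first claim.

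For the second, fix $T$ and apply the first claim from time $(u-T)^+$. If $u>T$, the fluid trajectory restarted at that time and the original one both lie in $\Phi_T(E)$ from time $u$ on. In all cases $|X(t)-\Phi_tx|\leq C_{T+1}\eps_N+D(T)$ on $[u,u+1]$, with the required probability. The infimum of this bound over $T$ tends to $0$. By Lemma \ref{lem:continf}, so does the resulting bound on $\Delta_\infty$.

In the exponential case let $u_0=(u-\lambda^{-1}\log N)^+$. Apply the first claim, with exponent $\kappa+1$, on each of the $O(\log N)$ consecutive unit intervals from $u_0$ that cover $[u_0,u+1]$. An error made in one interval is multiplied by at most $K_0e^{-\lambda j}$ after $j$ more time units. Summing, $|X(t)-\Phi_{t-u_0}X(u_0)|=O(\eps_N)$. For $t\geq u$ we also have $|\Phi_{t-u_0}X(u_0)-\Phi_tx|=O(1/N)$. Finally, $\Delta_\infty(x,x')\leq K_0|x-x'|$.
\end{proof}

In the projected semantics, conditioning on a very unlikely state can distort the population. The next lemma shows that such positions can be ignored.

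\begin{lemma}
\label{lem:rare}
For $t_0\geq0$, $u>0$ and an integer $T\geq1$,
\[
\bbP\big(\pi_{Z(t)}(t)<u\text{ for some }t\in[t_0,t_0+T]\big)\leq nTe^{n\Lambda}u .
\]
\end{lemma}

\begin{proof}
Fix $s$ and a closed unit interval $J$. Let $t^*$ be the supremum of the times $t\in J$ with $\pi_s(t)<u$, if there are any. By continuity, $\pi_s(t^*)\leq u$. If $Z$ visits $s$ in $J$ no later than $t^*$, then after the first such visit it stays in $s$ until $t^*$ with probability at least $e^{-n\Lambda}$. So such a visit has probability at most $e^{n\Lambda}u$. Sum over $s$ and $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bounded}]
By Lemma \ref{lem:cont} we may take $x'=x$. We use induction on the depth.

\emph{Joint semantics.} Start from any state $(s,x)$. By Lemma \ref{lem:conc}, outside an event of probability $1/N$ we have $|X(t)-\Phi_tx|=O(\eps_N)$ on $[0,H]$. There, the inductive hypothesis and Lemma \ref{lem:cont} give condition (a) of Lemma \ref{lem:transfer} with $e=O(\eps_N)$. Also $Z$ is $O(\eps_N)$-close there, so Lemma \ref{lem:coupling}(1) gives (b) with $\beta'=O(\eps_N)$.

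\emph{Projected semantics.} We prove, for every $\kappa$, that
\begin{equation}
\label{eq:proj}
|\rho^Z_\phi(s,t_0)-\rho_\phi(s,\Phi_{t_0}x)|=O(\eps_N)\qquad\text{whenever }\pi_s(t_0)\geq N^{-\kappa}
\end{equation}
and $t_0$ plus the horizon of $\phi$ is at most $H$. The theorem is the case $t_0=0$, $\kappa=k$.

Condition on $Z(t_0)=s$. This multiplies probabilities by at most $N^\kappa$, and leaves the law of the points of $\Pi$ after $t_0$ unchanged. By Lemma \ref{lem:rare}, outside an event of conditional probability $O(N^{-2})$, all positions visited in $[t_0,H]$ have probability at least $N^{-\kappa-2}$. The inductive hypothesis with exponent $\kappa+2$ then gives (a). By Lemma \ref{lem:conc} with exponent $\kappa+2$, the process $Z$ is $O(\eps_N)$-close outside an event of conditional probability $N^{-2}$. This gives (b), and Lemma \ref{lem:transfer} yields \eqref{eq:proj}.
\end{proof}

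\begin{proof}[Proof of Theorem \ref{th:full}]
We prove \eqref{eq:proj} for all $t_0\geq0$ and all $\kappa$, with $\vartheta_N$ on the right, by induction on the depth. Condition on $Z(t_0)=s$.

By Lemma \ref{lem:conc}(2) with exponent $\kappa+2$, on each window after $t_0$ the process $Z$ is $\vartheta_N$-close except with conditional probability $N^{-2}$. We may assume $\vartheta_N\geq1/N$. Lemma \ref{lem:coupling}(2) then gives (b), with $\beta'=\vartheta_N$, for all reach-avoid events.

This has two consequences. First, applying it from time $0$ and using a reset, we get $\pi_{s'}(t)\geq c-\vartheta_N\geq c/2$ for all $s'\in\calS_0$ and $t\geq T_0+1$, once $N$ is large. Second,
\[
\bbP\big(Z(t_0+N)\notin\calS_0\mid Z(t_0)=s\big)\leq(1-c)^{N-T_0}+\vartheta_N .
\]
By Lemma \ref{lem:rare}, the conditional probability of visiting a position of probability below $N^{-\kappa-2}$ during $[t_0,t_0+N]$ is $O(1/N)$. So, outside an event of conditional probability $\vartheta_N$, no such position is visited at any time after $t_0$. The inductive hypothesis gives (a) with $b=\infty$, and Lemma \ref{lem:transfer} applies to both $\opP$ and $\opS$.
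\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:bounded} and \ref{cor:full}]
The verdicts agree when the two margins differ by less than $\delta$. Apply Theorem \ref{th:bounded}, or Theorem \ref{th:full} together with Lemma \ref{lem:continf}. An error $O(\ell_N)$ is below $\delta$ for $N\geq C\delta^{-2}\log(2/\delta)$. The bound on the measure follows from Proposition \ref{prop:margin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:joint}]
Use induction on the depth, starting from any state $(s,x)$. As in the proof of Theorem \ref{th:full}, condition (b) holds for all reach-avoid events with $\beta'=\vartheta_N$. By Lemma \ref{lem:conc}(2), $\Delta_\infty(X(t),\Phi_tx)\leq\vartheta_N$ outside an event of probability $N^{-2}$ for each fixed $t$. The same bound holds for all $t\leq N$ on an event $G$ of probability at least $1-1/N$. The inductive hypothesis and Lemma \ref{lem:continf} give (a) in both cases. This settles $\opS$, and every operator $\opP$ with $\sup I\leq N$.

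Now let $\phi=\opP_{\rhd p}(\psi)$ have interval $[T_a,\infty)$. Let $\phi'$ and $\psi'$ have interval $[T_a,N]$ instead. The bound holds for $\phi'$, so it suffices to compare $\phi$ with $\phi'$ in each of the two semantics. By resets and (b), both $z$ and $Z$ visit any given state of $\calS_0$ during $[N/2,N]$ with probability at least $1-\vartheta_N$.

If $\psi$ is a next formula, either $\calS_0=\{s\}$ and there is no jump at all, or the first jump occurs by time $N$ with probability at least $1-\vartheta_N$.

If $\psi$ is an until formula, let $s^*$ resolve it. On $G$ and for $t\in[N/2,N]$, both $X(t)$ and $\Phi_tx$ are within $\vartheta_N+D(N/2)$ of $x^*$ in the metric $\Delta_\infty$. By Lemma \ref{lem:continf} and the inductive hypothesis, $\neg\phi_1\vee\phi_2$ has margin at least $\gamma-\vartheta_N$ at $(s^*,X(t))$ and at $(s^*,\Phi_tx)$. For $|\delta|<\gamma-\vartheta_N$, a visit to $s^*$ during $[N/2,N]$ therefore makes $\psi[\delta]$ and $\psi'[\delta]$ equivalent.

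In both cases, the probabilities of $\psi[\delta]$ and $\psi'[\delta]$ differ by at most $\vartheta_N$ for these $\delta$. If $\gamma\leq\vartheta_N$ there is nothing to prove. Otherwise, by \eqref{eq:imp}, the margins of $\phi$ and $\phi'$ truncated at $\gamma-\vartheta_N$ differ by at most $\vartheta_N$. Truncated at $\gamma$, they differ by at most $3\vartheta_N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:failure}]
Choose $s\neq s'$ and $x_1$ with $q_{ss'}(x_1)\neq q_{ss'}(x^*)$. The fluid probability of $\opX^{[0,h]}s'$ from $(s,x)$ is $g(x)=hq_{ss'}(x)+O(h^2)$. Fix a small $h$ such that $g(x_1)\neq g(x^*)$. Suppose that $g(x_1)>g(x^*)$; otherwise negate the inner operator below. For $p_1$ strictly between these values and $0<p_2<1$, consider
\[
\opP_{>p_2}\big(\opF^{[0,\infty)}(s\wedge\opP_{>p_1}(\opX^{[0,h]}s'))\big).
\]
The fluid trajectory from $x^*$ is constant, so the outer probability is $0$. By Theorem \ref{th:bounded}, for large $N$ some state of $Y\N$ near $(s,x_1)$ satisfies the inner formula. By irreducibility it is reached almost surely, so the outer probability is $1$.
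\end{proof}

\subsection{Optimality}

Let $V(t)$ be the fraction of the $N/2$ servers that are up. It is an average of independent indicators, with mean $v(t)$ and variance $(1-e^{-4t})/(2N)$. The Berry--Esseen theorem \cite[Section XVI.5]{Feller} says that a standardised sum of independent indicators of total variance $\sigma^2$ has a distribution function within $O(1/\sigma)$ of the normal one. Since $0.4^2/(1-e^{-4})<1/4$, for large $N$, all $t\geq1$ and all initial values,
\begin{equation}
\label{eq:tail}
\bbP\big(\pm(V(t)-v(t))>0.4\,\ell_N\big)\geq N^{-1/4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:optimal}, part 1]
The model is exponentially stable, because $\dot v=1-2v$, $\dot x_w=\frac12-(1+v)x_w$, and $Q(x^*)$ is irreducible. For an initial fraction $v$, put $\Psi(v)=v(1)$ and $g(v)=\exp(-\int_0^1v(t)\,dt)$. Then
\[
\Psi'=e^{-2},\qquad 1/e\leq g\leq1,\qquad g'=-\alpha g,\quad\text{where }\alpha=(1-e^{-2})/2 .
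\]
A waiting client remains in $w$ for one time unit with probability $g(v)$ in the limit. In the finite model this probability is $\bbE\exp(-\int_0^1V)$, which is within $N^{-1/2}$ of $g(v)$. Define
\[
\phi_1=w\wedge\opP_{\geq p_1}(\opX^{[0,1]}\mathit{true}),\qquad
\phi_2=w\wedge\opP_{\geq p_2}(w\,\opU^{[1,1]}\phi_1),\qquad
\phi=\opP_{\geq p_3}(\opF^{[0,1]}\phi_2).
\]
Start with all servers up and the tagged client waiting. For $u\in[0.7,0.8]$ take
\[
p_1=1-g(\Psi(u)),\qquad g(u)-\frac{\alpha\ell_N}{2e}<p_2\leq g(u),\qquad0<p_3\leq1/e .
\]
These thresholds form a set of measure at least a constant times $\ell_N$.

\emph{Fluid verdict.} In state $w$, formula $\phi_1$ holds exactly when $v\geq\Psi(u)$. So $\phi_2$ holds in $w$ when $v=u$. The trajectory passes through $u$ before time $1$, and the client is then waiting with probability at least $1/e$. Hence $\phi$ is true.

\emph{Joint verdict.} Here $\phi_1$ requires $v\geq\Psi(u)-C_1N^{-1/2}$, where $C_1=e/\alpha$. For an initial fraction $v$, let $b(v)=\bbP(V(1)<\Psi(u)-C_1N^{-1/2})$, and let $P(v)$ be the probability of $w\,\opU^{[1,1]}\phi_1$ from $w$. Whatever the servers do, the client stays in $w$ with probability at least $1/e$. So
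\[
P(v)\leq\min\big\{1-b(v),\ g(v)+N^{-1/2}-b(v)/e\big\}.
\]
By Berry--Esseen, there is $b_0>0$ such that $b(v)\geq b_0$ for $v\leq u$ and large $N$. Put $r=b_0/(2e\alpha)$. There are four cases.
\begin{itemize}
\item If $v<u-r$, then $1-b(v)=O(1/N)$ by Chebyshev's inequality.
\item If $u-r\leq v\leq u$, then $g(v)-b(v)/e\leq g(u)-b_0/(2e)$.
\item If $u<v\leq u+\ell_N$, then $g(v)\leq g(u)$, and $b(v)\geq N^{-1/4}$ by \eqref{eq:tail}.
\item If $v>u+\ell_N$, then $g(v)\leq g(u)-\alpha\ell_N/e$.
\end{itemize}
In each case $P(v)\leq g(u)-\alpha\ell_N/(2e)<p_2$ for large $N$, uniformly in $u$. Thus $\phi_2$ is false in every state, and $\phi$ is false. By Proposition \ref{prop:margin}(2), some of these thresholds have margin at least a constant times $\ell_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:optimal}, part 2]
Keep the servers, and put $\xi=x_{up}-x_{down}=v-1/2$. The other agents are catalysts, or clients in states $0,1,2,3$. All of these move at rate $1$ to an absorbing state $\dagger$. The remaining client rates are
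\[
q_{01}=q_{12}=x_{cat},\qquad q_{02}=(\xi-x_{cat})^+,\qquad q_{23}=\xi^+ .
\]
All exit rates of a client are at most $2$. Let $E$ be the set on which servers have mass $1/2$, and let $\calS_0=\{\dagger\}$. The difference of two fluid solutions decays like $e^{-2t}$ in $\xi$ and like $e^{-t}$ in $x_{cat}$. The client coordinates obey a linear equation with killing rate $1$, so their difference decays like $(1+t)e^{-t}$. The model is therefore exponentially stable.

Start with $\xi=0$, with a mass $a=\lfloor N\ell_N/5\rfloor/N$ of catalysts, and with all clients in state $0$. Label states by their names, and let
\[
\phi_1=2\wedge\opP_{\leq p}(\opF^{[0,1]}3),\qquad
\phi_2=1\wedge\opP_{\geq p}(\opF^{[1,1]}\phi_1),\qquad
\phi=\opP_{\geq p}(\opF^{[1,1]}\phi_2).
\]

\emph{Fluid verdict.} We have $\xi\equiv0$, so state $3$ is never reached. Both $\bbP(z(1)=1)$ and $\bbP(z(2)=2\mid z(1)=1)$ are at least $c_1a$, for a constant $c_1>0$. If $0<p\leq c_1a/2$, then $\phi[p]$ is true, so the margin is at least $p$.

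\emph{Projected verdict.} Servers and catalysts evolve independently of the clients. Let $J$ be the event that the tagged client jumps from $0$ to $2$ at a time $\theta\leq2$ with $\xi(\theta)>a/20$. By \eqref{eq:tail},
\[
\bbP(J)\geq e^{-4}\int_1^2\bbE(\xi(t)-a)^+\,dt\geq e^{-4}aN^{-1/4}.
\]
State $2$ can be reached by time $2$ in two other ways. The route through state $1$ has probability at most $2a^2$. A direct jump with $\xi(\theta)\leq a/20$ requires $X_{cat}(2)<a/20$. Since $X_{cat}(2)$ has mean $e^{-2}a>a/20$, Chernoff's bound makes this exponentially unlikely in $aN$. Hence $\pi_2(2)\leq2\,\bbP(J)$ for large $N$.

On $J$, the martingale $e^{2(t-\theta)}\xi(t)$ starts above $a/20$ and has variance $O(1/N)$ on $[\theta,3]$. Since $Na^2\to\infty$, Doob's inequality shows that, with conditional probability at least $1/2$, we have $\xi\geq e^{-6}a/40$ throughout $[\theta,3]$. Given this, the client stays in $2$ until time $2$ and moves to $3$ by time $3$ with probability at least $c_2a$, for a constant $c_2>0$.

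It follows that $\opF^{[0,1]}3$ has probability at least $c_2a/4$ at position $(2,2)$. Take $p=a\min\{c_1/2,c_2/5\}$. Then $\phi_1$ is false in every state at time $2$, so $\phi_2$ is false in every state at time $1$, and $\phi$ is false.
\end{proof}

\subsection{CSL model checking}

\begin{proof}[Proof of Theorem \ref{th:algorithm}, part 1]
Let $K_1\geq1$ denote a sufficiently large quantity, polynomial in $n$, $\Lambda$, $L\|F\|_\infty$ and the horizon. By Lemma \ref{lem:cont}, $t\mapsto\rho_{\phi'}(s,\Phi_tx)$ is $K_1$-Lipschitz for every subformula $\phi'$. Fix a rational step $h\leq1/K_1$. For each subformula we tabulate an approximate margin at all states and at the required multiples of $h$. Boolean connectives are immediate.

Consider $\opP_{\rhd p}(\psi)$ at one table entry, with time counted from that entry. Round $T_a$ and $T_b$ up to multiples $\bar T_a$ and $\bar T_b$ of $h$. Let $\tilde z$ be the discrete chain with transition matrices $\mathrm{Id}+hQ(\Phi_{jh}x)$. Up to time $\bar T_b$, its law is within $K_1h$ in total variation of that of the skeleton $(z(jh))_j$. Errors of order $h$ in evaluating $Q$ can be absorbed in this bound.

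Let $\tilde P(\delta)$ be the probability that $\tilde z$ satisfies the discrete reach-avoid event of $\psi$, with a witness in $[\bar T_a,\bar T_b]$, when $\phi_i[\delta]$ is read as ``the table entry of $\phi_i$ exceeds $\delta$''. It is computed by backward recursion. The new entry is the largest multiple $\delta$ of $h$ in $(-1,1)$ with $\tilde P(\delta)\geq p+\delta$, or $-1$ if there is none.

Outside an event of probability $K_1h$, each cell $((j-1)h,jh]$ up to $\bar T_b$ contains at most one jump of $z$, and the cells ending at $\bar T_a$ and $\bar T_b$ contain none. On such paths, witnesses can be converted in both directions. A witness at time $0$ needs no change.
\begin{itemize}
\item Given a continuous witness $t$ in the cell ending at $jh$, use $jh$ if $z(jh)=z(t)$. Otherwise the cell contains a jump, so $jh>\bar T_a$, and we use $(j-1)h$.
\item Given a discrete witness $jh$, use the jump time in the cell ending at $jh$, if there is one. It lies in $[T_a,T_b]$, since $\bar T_a<jh<\bar T_b$. If there is none, use $\min\{jh,T_b\}$.
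\end{itemize}
Each requirement on the new witness and its past then corresponds to a requirement on the old one, in the same state and at most $h$ away in time. Suppose that the tables of the subformulae have error at most $e$, and put $e'=e+2K_1h$. For $-1<\delta<\delta+e'<1$ we obtain
\[
\bbP(\psi[\delta+e'])\leq\tilde P(\delta)+2K_1h,\qquad
\tilde P(\delta+e')\leq\bbP(\psi[\delta])+2K_1h .
\]
So the new entry has error at most $e+O(K_1h)$. The final error is $O(|\phi|K_1h)$, and we take $h$ of order $\eps/(|\phi|K_1)$. The numbers of entries, of levels $\delta$ and of recursion steps are all polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:algorithm}, part 2]
We reduce to part 1. Choose $m$ with $(1-c)^m\leq\eps$. Then choose an integer $T_1\geq T_0+m$, larger than all finite time bounds, such that $(K+2n^2mL)D(T_1)<\eps$. Put $T=T_1+m$. By Lemma \ref{lem:continf}, the margin of any formula at a fixed state of $\calS$ varies by less than $\eps$ along any trajectory after time $T_1$.

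Replace each interval $[T_a,\infty)$ by $[T_a,T]$, and each $\opS_{\rhd p}(\phi_1)$ by $\opP_{\rhd p}(\opF^{[T,T]}\phi_1)$. We check that one replacement changes the margin of that subformula by at most $2\eps$, at every position.

\emph{Until.} Except with probability $\eps$, we have $z(T_1)\in\calS_0$. A witness of $\psi[\delta+\eps]$ later than $T$ then requires some $s^*\in\calS_0$ to satisfy $\phi_2[\delta+\eps]$ at a time after $T_1$. Fix such an $s^*$, if one exists. It satisfies $\phi_2[\delta]$ at all times after $T_1$. Except with probability $\eps$, the agent visits $s^*$ during $[T_1,T]$, and this provides a witness for the truncated $\psi[\delta]$. Conversely, the truncated formula implies the original one.

\emph{Next.} Either the agent never jumps, or a reset forces a jump before time $T$ except with probability $\eps$.

\emph{Steady state.} For $t\geq T$, drive the last $m$ time units before $t$ and before $T$ by the same points. The two sets of rates differ by at most $LD(T_1)$. If there is a reset and no marginal point, the final states agree. So the laws of $z(t)$ and $z(T)$ differ by at most $2\eps$ in total variation.

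In each case \eqref{eq:imp} gives the claim. As in Lemma \ref{lem:transfer}, a uniform change in the margin of a subformula changes the margin of the whole formula by no more. The total error is therefore at most $2|\phi|\eps$. For exponentially stable models, $T$ exceeds the largest finite time bound by $O(\log(1/\eps))$, so the cost is polynomial.
\end{proof}

\end{document}
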